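# Weak type spherical multipliers on noncompact symmetric spaces: a characterisation and the endpoint theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spherical multipliers in arbitrary rank that satisfy a Hörmander condition at high frequencies. For $1\le p<2$ we prove that such a multiplier is of weak type $(p,p)$ if and only if an associated Euclidean convolution is. We deduce the endpoint case $\kappa=1$ of the weak type $(1,1)$ theorem of Meda and Vallarino, which they left open, with the optimal smoothness $\sigma>(\ell-1)/2$ at the singularity. For functions of the Laplacian we obtain an explicit necessary and sufficient condition.

## 1. Introduction

Let $X=G/K$ be a symmetric space of noncompact type, of dimension $n$ and rank $\ell$, so that $n\ge2\ell$. We use the standard notation of [He, MV] and identify $\mathfrak a^*$ with $\mathfrak a$. Put $d=\ell-1$ and $J=\lfloor n/2\rfloor+1$. We write $H=(H',h)$ and $\xi=(\xi',\tau)$ in orthonormal coordinates whose last axis points along $\rho$.

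A bounded $W$-invariant function $m$ on $\mathfrak a$ defines a spherical multiplier operator $T_m$ on $L^2(X)$. The Laplacian $\mathcal L$ has multiplier $Q(\zeta)=\langle\zeta,\zeta\rangle+|\rho|^2$. Let $\mathbf W$ be the interior of the convex hull of $W\rho$.

### Known results

Anker [A1] proved that $T_m$ is of weak type $(1,1)$ if $m$ satisfies nonsingular symbol estimates of order $J$ on the tube $\mathfrak a+i\mathbf W$. Using work of Strömberg [St], he also treated $\mathcal L^{-1}$ [A2]. Meda and Vallarino [MV] considered holomorphic $m$ on this tube such that
$$
|D^{(I',i_\ell)}m(\zeta)|\le A\max\big(|Q(\zeta)|^{-\kappa-i_\ell-|I'|/2},\ |Q(\zeta)|^{-(|I'|+i_\ell)/2}\big)\tag{MV$_\kappa$}
$$
for $|I'|+i_\ell\le J$ and $\operatorname{Im}\zeta\in\mathbf W\cap\overline{\mathfrak a^+}$. They proved weak type $(1,1)$ in two cases:

1. $\kappa<1$;
2. $m=M\circ Q$, where $M$ is holomorphic on $Q(\mathfrak a+i\mathbf W)$ and $|M^{(j)}(z)|\lesssim\max(|z|^{-1-j},|z|^{-j})$ there for $j\le J$.

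They left open whether the first statement holds for $\kappa=1$. They also stated an isotropic variant, again for $\kappa<1$. To my knowledge these remain the best weak type $(1,1)$ multiplier theorems in higher rank.

For strong type $(p,p)$ there are sufficient conditions due to Giulini, Mauceri and Meda [GMM], to Ionescu [I1, I2], and, on products of rank one spaces, to Meda and Wróbel [MW]. Celotto, Meda and Wróbel [CMW] characterised the $L^p$ multipliers on homogeneous trees by their boundary values. In rank one, Wróbel [Wr] proved $L^p$ boundedness when the boundary value is a Euclidean $L^p$ multiplier and $m$ satisfies Mihlin estimates of order $>(n+3)/2$ at high frequencies.

### New results

Throughout, $1\le p<2$ and $\rho_p=(2/p-1)\rho$. Let $g$ be the Euclidean inverse Fourier transform of $m$, and put $g_p=e^{\rho_p}g$. If $g_p$ is tempered, then $m_p=\widehat{g_p}$ is the distributional boundary value $m(\cdot+i\rho_p)$. Our standing hypothesis is:

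**(H$_p$)** $m$ is bounded and $W$-invariant, $g_p$ is tempered, and there is $s>n/2$ such that
$$\limsup_{r\to\infty}\|\eta\,m_p(r\,\cdot)\|_{H^s}<\infty\qquad\text{for all }\eta\in C_c^\infty(\mathfrak a\setminus0).$$

At bounded frequencies this asks only that the boundary value exist. Condition (MV$_\kappa$) implies (H$_1$) for every $\kappa$ (see §7).

Let $d\nu=e^{2\rho(H)}dH$. The *flat operator* $T_m^\flat u=(e^{-\rho}g)*u$ is bounded on $L^2(\mathfrak a,\nu)$, with norm $\|m\|_\infty$.

**Theorem 1.** *Assume* (H$_p$). *Then $T_m$ is of weak type $(p,p)$ on $X$ if and only if $T_m^\flat$ is of weak type $(p,p)$ on $(\mathfrak a,\nu)$. If $p>1$, then $T_m$ is bounded on $L^p(X)$ if and only if $m_p$ is a Fourier multiplier of $L^p(\mathbb R^\ell)$.*

Fix $\gamma>0$ and put $\delta_r(\xi',\tau)=(r^\gamma\xi',r\tau)$.

**Theorem 2.** *Assume* (H$_p$), *and let $\sigma>(\ell-1)/2+1/p'$. Suppose that*
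$$
\Big(2^{-j/p}\,\big\|\eta\cdot(m_p\circ\delta_{2^{-j}})\big\|_{H^\sigma}\Big)_{j\ge0}\in\ell^{p'}\qquad\text{for all }\eta\in C_c^\infty(\mathfrak a\setminus0).\tag{1.1}
$$
*Then $T_m$ is of weak type $(p,p)$. For $p=1$ and $0<\gamma\le1$, the statement with $\sigma=(\ell-1)/2$ is false on every $X$.*

**Corollary 3.** *If $m$ is $W$-invariant, holomorphic on $\mathfrak a+i\mathbf W$, and satisfies* (MV$_1$), *then $\|T_m\|_{L^1\to L^{1,\infty}}\le CA$.*

This answers the question of [MV]. The value $\kappa=1$ is best possible, because $\mathcal L^{-\kappa}$ is not of weak type $(1,1)$ for $\kappa>1$ [MV]. Theorem 2 also replaces the $J$ pointwise derivatives at the singularity by a Sobolev order that depends only on the rank. Taking $\gamma=1$ gives the endpoint of the isotropic variant.

**Theorem 4.** *Let $F$ be even and suppose that $m(\lambda)=F(|\lambda|)$ satisfies* (H$_p$). *Then $T_m=F(\sqrt{\mathcal L-|\rho|^2})$ is of weak type $(p,p)$ if and only if*
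$$
e^{|\rho_p|t}\,(\check F*\zeta)(t)\in L^{p'}(\mathbb R,dt)\qquad\text{for every }\zeta\in C_c^\infty(\mathbb R).\tag{1.2}
$$

For $p=1$ this replaces the sufficient condition in case 2 above by a necessary and sufficient one.

The proofs build on Anker's use of the support properties of the Abel transform [A1], on Strömberg's use of Iwasawa coordinates [St], and on the transference ideas of [I1, I2, CMW]. The main new steps are Lemma 5 and Proposition 9. They retain the cancellation of the kernel up to the walls of the Weyl chamber, and they use only rapidly convergent countable sums, so they work in $L^{1,\infty}$.

## 2. Preliminaries

Constants $c,C,N>0$ may change from line to line. Fractional Sobolev norms are estimated by interpolation between integer orders. We take $G$ to be the adjoint group.

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots. For a small $\varepsilon>0$, fixed in §5, define $\varpi_i$ by $\alpha_j(\varpi_i)=\varepsilon\delta_{ij}$. The lattice $L=\bigoplus\mathbb Z\varpi_i$ is $W$-invariant. Put $L^+=L\cap\overline{\mathfrak a^+}$. We have
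$$
\rho(H)\ge c|H|\quad\text{on the cone}\quad\{H:\langle\varpi_i,H\rangle\ge0\ \text{for all }i\}.\tag{2.1}
$$
This cone is spanned by the simple roots. It contains $H$ and $H-wH$ whenever $H\in\overline{\mathfrak a^+}$ and $w\in W$.

Identify $X$ with $S=\bar NA$. The measure at $\bar n\exp H$ is $d\bar n\,d\nu(H)$. For bi-invariant $k$ and $x\in S$,
$$
f*k(x)=\int_{\bar N}\int_{\mathfrak a}f\big(x\exp(-H)\,\bar n^{-1}\big)\,k(\bar n\exp H)\,dH\,d\bar n.\tag{2.2}
$$
Write $\bar n\in K\exp(\mathsf H(\bar n))N$ and $|\bar n|=\operatorname{dist}(o,\bar no)$, where $o=eK$.

For $u\in C_c^\infty(\mathfrak a)^W$, let $k[u]$ be the bi-invariant function with spherical transform $\hat u$. We use the following classical facts ([He, Ch. IV], [Ga], [Hz]).

**(S1) Plancherel.** We have $\|k[u]\|_2\lesssim\|u\|_{H^{(n-\ell)/2}}$ and $\|\nabla k[u]\|_2\lesssim\|u\|_{H^{1+(n-\ell)/2}}$. Also $\mathcal Lk[u]=k[(|\rho|^2-\Delta)u]$.

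**(S2) Paley–Wiener.** If $u$ is supported in $|H|\le r$, then $k[u]$ is smooth and supported in $\overline{B(o,r)}$. Moreover $u(H)=e^{\rho(H)}\int k[u](\bar n\exp H)\,d\bar n$.

**(S3) Harish-Chandra's expansion and Gangolli's estimate.** For $Y\in\mathfrak a^+$,
$$e^{\rho(Y)}k[u](\exp Y)=\sum_{\mu\in\sum\mathbb N\alpha_i}e^{-\mu(Y)}\Lambda_\mu u(Y).$$
Here $\Lambda_\mu$ is the Fourier multiplier with symbol $\mathrm{const}\cdot\Gamma_\mu(\lambda)/\mathbf c(-\lambda)$. This symbol is holomorphic near $\mathfrak a+i\overline{\mathfrak a^+}$, and is $O((1+|\mu|)^D(1+|\lambda|)^{(n-\ell)/2})$ on that set for some $D$.

**(S4)** For every $\delta>0$, $\int_{\bar N}e^{-(1+\delta)\rho(\mathsf H(\bar n))}d\bar n<\infty$.

**(S5) Herz's inequality.** We have $\|f*k\|_p\le\|f\|_p\int_G|k|\varphi_{-i\rho_p}$, and $\varphi_{-i\rho_p}(\exp Y)\lesssim e^{(\rho_p-\rho)(Y)}$ on $\mathfrak a^+$. By Cauchy–Schwarz,
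$$\|f*k\|_p\lesssim\|f\|_p\,\|k\|_2\Big(\int_{\{Y\in\mathfrak a^+:\,k(\exp Y)\ne0\}}e^{2\rho_p(Y)}dY\Big)^{1/2}.$$

Now assume (H$_p$). Let $H^+$ be the point of $WH$ in $\overline{\mathfrak a^+}$. Since $g$ is $W$-invariant and $g_p$ is tempered,
$$
|g*\phi(H)|\lesssim\|\phi\|_{C^N}(1+|H|)^Ne^{-\rho_p(H^+)}\tag{2.3}
$$
for $\phi$ supported in a fixed ball. In particular $m$ is continuous. By (2.1) and (2.3), $g_p*\phi$ decays exponentially outside some cone $\{|H|\le Ch\}$. Splitting a Schwartz function into pieces with unit-size supports, we obtain:
$$
\text{for }\phi\in\mathcal S,\quad g_p*\phi\ \text{ is rapidly decreasing on the half-space }h\le0.\tag{2.4}
$$

## 3. The flat model

In §§3–5, $\|\cdot\|_{(p)}$ denotes either the $L^{p,\infty}$ quasi-norm or, if $p>1$, the $L^p$ norm. "Bounded" means bounded from $L^p$ to the chosen space. Since $L^{2p,\infty}$ is normable,
$$
\Big\|\sum_jf_j\Big\|_{(p)}^{1/2}\lesssim\sum_j\|f_j\|_{(p)}^{1/2}.\tag{3.1}
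$$

For a function $v$ on $\mathfrak a$, put $\|v\|_*=\|e^{-2\rho/p}v\|_{(p)}$, taken with respect to $\nu$. This quasi-norm is translation invariant and is at most $\|v\|_p$. In the strong case it equals $\|v\|_p$. Since $T_m^\flat(e^{-2\rho/p}v)=e^{-2\rho/p}(g_p*v)$, the operator $T_m^\flat$ is bounded if and only if
$$
\|g_p*v\|_*\lesssim\|v\|_p\qquad(v\in\mathcal S).\tag{3.2}
$$
Here we pass from $C_c^\infty$ to $\mathcal S$ by Fatou's lemma.

On any lattice in $\mathfrak a$, define $\|\cdot\|_*$ in the same way, using the measure $\sum_ze^{2\rho(z)}\delta_z$. For a sequence $a$ on the lattice, let $\|a\|_{\mathcal M}$ be the best constant in $\|a*u\|_*\le C\|u\|_{\ell^p}$ for finitely supported $u$. We write $a\in\mathcal M$ when it is finite. We need three properties.

**(M1)** The quasi-norm $\|\cdot\|_{\mathcal M}$ is translation invariant, and $\|a\|_{\ell^{p'}}\le\|a\|_{\mathcal M}\le\|a\|_{\ell^1}$.

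Indeed, $\|v\|_\infty\le\|v\|_*\le\|v\|_p$ on a lattice. In particular $a*u$ converges absolutely for $u\in\ell^p$, and the defining inequality extends to such $u$.

**(M2)** If $P$ is a coset of a subgroup of the lattice, then $\|1_Pa\|_{\mathcal M}\le\|a\|_{\mathcal M}$.

By (M1) we may assume that $P$ is a subgroup. On each coset $P'$ we have $(1_Pa)*u=a*(1_{P'}u)$. Add the $p$-th powers of the estimates on the cosets.

**(M3)** The operator $R_af(x)=\sum_za(z)e^{-2\rho(z)/p}f(x\exp(-z))$ on $S$ satisfies $\|R_af\|_{(p)}\le\|a\|_{\mathcal M}\|f\|_p$, and the series converges absolutely almost everywhere.

To see this, apply the definition to $u(z)=e^{2\rho(z)/p}f(\bar n\exp(H+z))$. Then integrate over $\bar n$, and over $H$ in a fundamental domain of the lattice.

The next lemma shows that Weyl symmetry allows a convolution kernel to be cut off to a chamber.

**Lemma 5.** *Let $a\in\mathcal M$ be a sequence on $L$ such that $e^{-\rho_p}a$ is $W$-invariant. Then $\|1_{q+L^+}a\|_{\mathcal M}\lesssim(1+|q|)^N$ for all $q\in L$.*

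*Proof.* Use the integer coordinates $z_i=\alpha_i(z)/\varepsilon$, and put $a_{k,q}=a\prod_{i\le k}1_{\{z_i\ge q_i\}}$. We show by induction on $k$ that $\|a_{k,q}\|_{\mathcal M}$ grows at most polynomially in $q$. For $k=0$ there is nothing to prove. In general,
$$a_{k,q}=a_{k-1,q}-\sum_{j<q_k}1_{\{z_k=j\}}a_{k-1,q}.$$
There are $O(|q|)$ terms with $j\ge0$, and (M2) controls each of them.

Let $j<0$. On the hyperplane $z_k=j$, the reflection in $\alpha_k$ acts as translation by $t=\varepsilon|j|\alpha_k^\vee\in L$, where $\alpha_k^\vee=2\alpha_k/|\alpha_k|^2$. Hence $a(z)=e^{-\rho_p(t)}a(z+t)$ there. The $j$-th term is therefore $e^{-c|j|}$ times a translate of $1_{\{z_k=|j|\}}a_{k-1,q+t}$. Now apply (M1), (M2), the induction hypothesis and (3.1). ∎

**Lemma 6.** *If (3.2) holds, then the restriction of $g_p*\phi$ to any fixed lattice belongs to $\mathcal M$, uniformly for $\phi$ in bounded subsets of $\mathcal S$.*

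*Proof.* First let $\hat\phi$ be supported in a unit ball. Given a finitely supported $u$, put $v=\sum_zu(z)\phi(\cdot-z)$ and $\Phi=g_p*v$. We must estimate the restriction of $\Phi$ to the lattice.

A Schwartz function $f$ with spectrum in a ball of radius $2$ satisfies $\|f\|_\infty\lesssim\|f\|_1\le\|f\|_\infty^{1/2}\int|f|^{1/2}$. Apply this to the product of $\Phi$ with a translate of a fixed band-limited Schwartz function. This gives the Plancherel–Pólya inequality
$$|\Phi(z)|^{1/2}\lesssim\int|\Phi(H-y)|^{1/2}(1+|y|)^{-\ell-1}dy$$
for all $H$ in the lattice cell of $z$. Use Minkowski's inequality in $L^{2p,\infty}(\nu)$, or in $L^{2p}(\nu)$, and the translation invariance of $\|\cdot\|_*$. The lattice quasi-norm of $\Phi$ is then at most a constant times
$$\|\Phi\|_*\lesssim\|v\|_p\lesssim\|u\|_{\ell^p}\sup_H(1+|H|)^{\ell+1}|\phi(H)|.$$

For general $\phi$, split $\hat\phi$ by a smooth partition of unity at unit scale. The last supremum decreases rapidly along the pieces, so (3.1) applies. ∎

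## 4. From the lattice to $X$

Fix a ball $B_0\subset\mathfrak a$. For $\phi\in C_c^\infty(B_0)$ and $z\in L^+$, with stabiliser $W_z$, put
$$
S_z\phi=|W_z|^{-1}\sum_{w\in W}\phi(w^{-1}\cdot-z),\qquad\kappa_z^\phi=k[S_z\phi],\qquad P_z(Y)=e^{\rho(Y)}\kappa_z^\phi(\exp Y).
$$
In this section we normalise $\|\phi\|_{C^{3n}}\le1$.

**Lemma 7.** *For $Y\in\overline{\mathfrak a^+}$ and $z\in L^+$:*

1. $P_z(Y)=0$ *unless* $\rho(z-Y)\ge c|z-Y|-C$;
2. $|P_z(Y)|+|\nabla P_z(Y)|\lesssim1$;
3. $|P_{z+\varpi_i}(Y+\varpi_i)-P_z(Y)|\lesssim e^{-c\alpha_i(z)}$ *whenever* $\alpha_i(z)\ge C(1+|z-Y|)$.

*Proof.* Put $\phi_w=\phi\circ w^{-1}$. By (S3), for $Y\in\mathfrak a^+$,
$$
P_z(Y)=|W_z|^{-1}\sum_w\sum_\mu e^{-\mu(Y)}(\Lambda_\mu\phi_w)(Y-wz),\tag{4.1}
$$
and $|\Lambda_\mu\phi_w|\lesssim(1+|\mu|)^D$. Shift the Fourier integral to $\mathfrak a+it\varpi_j$ and let $t\to\infty$. This shows that
$$
\Lambda_\mu\phi_w(H)=0\quad\text{if }\langle\varpi_j,H\rangle>C\text{ for some }j.\tag{4.2}
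$$
Since $\langle\varpi_j,wz\rangle\le\langle\varpi_j,z\rangle$, part 1 follows from (2.1) and continuity.

For part 2, (S1) gives $\|\mathcal L^j\kappa_z^\phi\|_2\lesssim1$ for $j\le n$. Take a maximal $2$-separated subset of the orbit $K\exp(Y)o$. It has $\gtrsim e^{2\rho(Y)}$ points, because the balls of radius $3$ about them cover $K\exp(B(Y,1))o$, whose volume is $\gtrsim e^{2\rho(Y)}$. By $K$-invariance, the $L^2$ norm of $\mathcal L^j\kappa_z^\phi$ on the unit ball about $\exp(Y)o$ is $O(e^{-\rho(Y)})$. Local elliptic regularity gives part 2.

For part 3, note that $W_{z+\varpi_i}=W_z$, since $\alpha_i(z)>0$. Suppose that $w\varpi_i\ne\varpi_i$. Then $\varpi_i-w^{-1}\varpi_i$ is a nonnegative combination of simple roots. Its inner product with $\varpi_i$ is positive, so its $\alpha_i$-coefficient is positive. Hence $\langle\varpi_i,z-wz\rangle\ge c\alpha_i(z)$. By (4.2), such $w$ contribute neither to $P_z(Y)$ nor to $P_{z+\varpi_i}(Y+\varpi_i)$.

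For the remaining $w$, the terms of (4.1) with $\mu(\varpi_i)=0$ are the same in the two expansions. If all $\alpha_j(Y)\ge\delta$, where $0<\delta\le1$, the other terms sum to $O(e^{-\alpha_i(Y)}\delta^{-D-\ell})$. An arbitrary $Y$ can be moved into this region at a cost $O(\delta)$, by part 2. Take $\delta=e^{-\alpha_i(Y)/(D+\ell+1)}$, and note that $\alpha_i(Y)\ge\alpha_i(z)/2$. ∎

Let $Y(\bar n,H)\in\overline{\mathfrak a^+}$ be the Cartan projection of $\bar n\exp H$.

**Lemma 8.** *Put $Y=Y(\bar n,H)$.*

1. $\rho(Y-H)\ge\rho(\mathsf H(\bar n))\ge0$ *and* $\rho(Y-H)\ge c|Y-H|$.
2. $|\bar n|\lesssim1+\rho(\mathsf H(\bar n))$.
3. *Let $H=z-y$ with $z\in L^+$, and put $r=1+|y|+|\bar n|$. Then $|Y-H|\lesssim r$, and*
$$|Y(\bar n,H+\varpi_i)-Y-\varpi_i|\lesssim e^{-\alpha_i(z)+Cr}.$$

*Proof.* Choose finite-dimensional irreducible representations $\pi_j$ whose highest restricted weights $\omega_j$ are positive multiples of $\varpi_j$ [He, Ch. V, §4]. Choose inner products for which $K$ acts unitarily and $\mathfrak a$ acts self-adjointly. Let $\mathbf v_j$ be unit highest weight vectors. Then
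$$e^{\omega_j(Y)}=\|\pi_j(\bar n\exp H)\|,\qquad e^{\omega_j(\mathsf H(\bar n))}=\|\pi_j(\bar n)\mathbf v_j\|\ge1.$$
Thus $\omega_j(Y-H)\ge\omega_j(\mathsf H(\bar n))\ge0$ for all $j$. This proves part 1.

For $Z\in\bar{\mathfrak n}$ put $P(Z)=\sum_j\|\pi_j(\exp Z)\mathbf v_j-\mathbf v_j\|^2$. The joint stabiliser of the $\mathbf v_j$ meets $\bar N$ trivially, so $P\ge c$ on the unit sphere. Let $D_t\in\operatorname{Ad}(A)$ multiply each $\mathfrak g_{-\alpha}$ by $t^{\operatorname{height}\alpha}$. Weight spaces are orthogonal, so $P(D_tZ)\ge t^2P(Z)$ for $t\ge1$. Outside a compact set, every $\bar n$ equals $\exp D_tZ$ with $|Z|=1$ and $t\ge1$. Then $ct^2\le P(D_tZ)\lesssim e^{C\rho(\mathsf H(\bar n))}$, while $|\bar n|\lesssim1+\log t$ by the triangle inequality. This proves part 2.

For part 3 put $B_j(H)=e^{-\omega_j(H)}\pi_j(\bar n\exp H)$, so that $\log\|B_j(H)\|=\omega_j(Y-H)$. On the weight space of weight $\omega_j-\mu$, the operator $B_j(H)$ equals $e^{-\mu(H)}\pi_j(\bar n)$. Hence $1\le\|B_j(H)\|\le e^{Cr}$, which gives the first bound. The operators $B_j(H)$ and $B_j(H+\varpi_i)$ agree on the weight spaces with $\mu(\varpi_i)=0$. On the others, $\mu(H)\ge\alpha_i(z)-C|y|$. So their difference has norm at most $e^{-\alpha_i(z)+Cr}$. Both operators have norm at least $1$, so the logarithms of their norms differ by at most the same amount. ∎

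**Proposition 9.** *Let $N_0\ge0$, and suppose that $\|1_{q+L^+}a\|_{\mathcal M}\le A(1+|q|)^{N_0}$ for all $q\in L^+$. Then*
$$k=\sum_{z\in L^+}a(z)e^{-\rho_p(z)}\kappa_z^\phi\qquad\text{satisfies}\qquad\|f*k\|_{(p)}\lesssim A\,\|\phi\|_{C^{3n}}\|f\|_p .$$

*Proof.* The series converges uniformly, by (M1) and Lemma 7. For $z\in L^+$ define
$$b_z(\bar n,y)=e^{-\rho_p(z)}e^{2\rho(z-y)/p}\kappa_z^\phi(\bar n\exp(z-y)).$$
With $H=z-y$ and $Y=Y(\bar n,H)$, this reads
$$
b_z(\bar n,y)=e^{-2\rho(Y-H)/p}\,e^{-\rho_p(z-Y)}\,P_z(Y).\tag{4.3}
$$
Put $\theta=1/p-1/2>0$, so that $2/p=1+2\theta$. Lemma 7(1), Lemma 7(2) and Lemma 8(1) give
$$
|b_z(\bar n,y)|\lesssim e^{-(1+\theta)\rho(\mathsf H(\bar n))}e^{-c|Y-H|}e^{-c|z-Y|}\le e^{-(1+\theta)\rho(\mathsf H(\bar n))-c|y|}.\tag{4.4}
$$
With $r=1+|y|+|\bar n|$, we also have
$$
|b_{z+\varpi_i}(\bar n,y)-b_z(\bar n,y)|\lesssim e^{-c\alpha_i(z)+Cr}.\tag{4.5}
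$$
If $\alpha_i(z)$ is at most a large multiple of $r$, this follows from (4.4). Otherwise, replace $z$ by $z+\varpi_i$ in (4.3). By Lemma 8(3), the exponential factors are at most $e^{Cr}$, and they change by a factor $1+O(e^{-\alpha_i(z)/2})$. By Lemma 8(3) and parts 2 and 3 of Lemma 7, the last factor changes by $O(e^{-c\alpha_i(z)})$. This proves (4.5).

Set $b_z=0$ for $z\notin L^+$. Put $\Delta_ib_q=b_q-b_{q-\varpi_i}$ and $\beta_q=\Delta_1\cdots\Delta_\ell b_q$. Then
$$
b_z=\sum_{q\in L^+}1_{q+L^+}(z)\,\beta_q.\tag{4.6}
$$
Given $q\in L^+\setminus0$, choose $i$ with $\alpha_i(q)\ge c|q|$. Then $\beta_q$ is a signed sum of at most $2^{\ell-1}$ differences as in (4.5), each with $z\in L^+$ and $\alpha_i(z)=\alpha_i(q)-\varepsilon$. So $|\beta_q|\lesssim e^{-c|q|+Cr}$. The function $\beta_q$ also obeys the last bound in (4.4). Take a geometric mean of the two bounds, with a sufficiently small weight on the first. By Lemma 8(2) and (S4),
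$$
\|\beta_q\|_{L^1(\bar N\times\mathfrak a)}\lesssim e^{-c|q|}.\tag{4.7}
$$

Define
$$A_qf(x)=\iint e^{2\rho(y)/p}f(x\exp(y)\,\bar n^{-1})\,\beta_q(\bar n,y)\,dy\,d\bar n.$$
This is an integral of isometries of $L^p(S)$, so $\|A_qf\|_p\lesssim e^{-c|q|}\|f\|_p$. Insert the series for $k$ into (2.2), substitute $H=z-y$, and use (4.6). We obtain
$$f*k=\sum_{q\in L^+}R_{1_{q+L^+}a}\,(A_qf).$$
The rearrangement is absolutely convergent almost everywhere, by (4.7) and because $1_{L^+}a\in\ell^{p'}$. Now (M3) and (3.1) finish the proof. ∎

## 5. Proof of Theorem 1

Take $\eta_0\in C_c^\infty$ equal to $1$ on a sufficiently large ball. Write $g_p=\sum_{j\ge0}U_j$, where $\hat U_0=\eta_0m_p$ and $\hat U_j=(\eta_0(2^{-j}\cdot)-\eta_0(2^{1-j}\cdot))m_p$ for $j\ge1$. By (H$_p$),
$$
\|(1+2^j|H|)^s\partial^\alpha U_j\|_2\le C_\alpha2^{j(\ell/2+|\alpha|)}\qquad(j\ge1).\tag{5.1}
$$

Choose a radial $\phi_0\in C_c^\infty$ such that the Fourier transform of $\phi_1=e^{\rho_p}\phi_0$ has no zero on $\operatorname{supp}\eta_0$. A narrow approximate identity will do. Put
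$$a=(g_p*\phi_1)|_L=\big(e^{\rho_p}(g*\phi_0)\big)|_L,\qquad a_0=(U_0*\phi_1)|_L.$$
Then $e^{-\rho_p}a$ is $W$-invariant.

Fix $\varepsilon$ so small that the translates of $\operatorname{supp}\eta_0$ by the dual lattice of $L$ are disjoint. Poisson summation gives
$$
U_0=\sum_{y\in L}a_0(y)\,\Phi(\cdot-y),\tag{5.2}
$$
where $\hat\Phi\in C_c^\infty$ equals a constant times $1/\hat\phi_1$ near $\operatorname{supp}\eta_0$ and vanishes near the other translates.

By (5.1) and the rapid decay of $\hat\phi_1$, every derivative of $(g_p-U_0)*\phi_1$ lies in $(1+|H|)^{-s}L^2$. So this function is $O((1+|H|)^{-s})$. Since $s>n/2\ge\ell$,
$$
a-a_0\in\ell^1(L).\tag{5.3}
$$

We prove that the following are equivalent:

- (a) $T_m$ is bounded;
- (b) $T_m^\flat$ is bounded;
- (c) $a\in\mathcal M$.

In view of (3.2), this gives both parts of Theorem 1. Lemma 6 shows that (b) implies (c).

### (a) implies (b)

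This is a restriction argument of de Leeuw type. Let $E_k$ be relatively compact Følner sets in the nilpotent group $\bar N$, so that $|E_k\bar n\,\triangle\,E_k|/|E_k|\to0$ locally uniformly in $\bar n$. We claim that, for every bounded continuous $W$-invariant $m$ and every $u\in L^2(\nu)$,
$$
\|T_m(1_{E_k}\otimes u)-1_{E_k}\otimes T_m^\flat u\|_{L^2(X)}=o(|E_k|^{1/2}).\tag{5.4}
$$

Suppose first that $g,u\in C_c^\infty$. Evaluate (2.2) at $\bar n_0\exp H_0$. The integrand contains $1_{E_k}(\bar n_0\bar n')$, where $\bar n'$ and $H_0$ stay in fixed compact sets. Replacing this factor by $1_{E_k}(\bar n_0)$ produces $1_{E_k}\otimes T_m^\flat u$, by (S2). Minkowski's inequality then gives (5.4).

By density, (5.4) extends to all $u\in L^2(\nu)$ and all $m\in C_0(\mathfrak a)^W$. For bounded continuous $m$, apply it to $e^{-Q}$ and to $me^{-Q}$. This gives (5.4) for $u$ in the range of $T^\flat_{e^{-Q}}$, which is dense. The claim follows.

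Now let $u\in C_c^\infty$ and let $\Omega\subset\mathfrak a$ be compact. By Hölder's inequality, the error in (5.4) is $o(|E_k|^{1/p})$ in $L^p(E_k\times\Omega)$. Hence (a) yields $\|1_\Omega T_m^\flat u\|_{(p)}\lesssim\|u\|_{L^p(\nu)}$, uniformly in $\Omega$. This is (b).

### (c) implies (a)

Take a $W$-invariant $\chi\in C_c^\infty$ with $\sum_{z\in L}\chi(\cdot-z)=1$. Put $\tilde\chi=e^{-\rho_p}\chi$, and let $B_0$ contain its support. Since $g$ is $W$-invariant,
$$g=\sum_{j\ge0}\sum_{z\in L^+}u_{j,z},\qquad u_{j,z}=e^{-\rho_p(z)}S_z\big(\tilde\chi\,U_j(\cdot+z)\big).$$
The series converges in $\mathcal S'$, so $\sum k[u_{j,z}]$ converges to the kernel of $T_m$ in the sense of distributions. Fix $R$ such that $\operatorname{supp}\chi\subset B(0,R/2)$. We treat three groups of terms.

**The terms with $j=0$.** Put $\phi^y=\tilde\chi\,\Phi(\cdot+y)$. By (5.2),
$$\sum_{z\in L^+}k[u_{0,z}]=\sum_{y\in L}\ \sum_{z\in L^+}a_0(z-y)e^{-\rho_p(z)}\kappa_z^{\phi^y}.$$
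By Lemma 5 and (5.3),
$$\|1_{q+L^+}a_0(\cdot-y)\|_{\mathcal M}\lesssim(1+|y|)^N(1+|q|)^N.$$
The norms $\|\phi^y\|_{C^{3n}}$ decrease rapidly in $y$. So Proposition 9 and (3.1) show that this part is bounded.

**The terms with $j\ge1$ and $|z|>R$.** By (S1) and (5.1),
$$\|k[u_{j,z}]\|_2\lesssim e^{-\rho_p(z)}2^{j(n/2-s)}|z|^{-s}.$$
By Lemma 7(1), the integral in (S5) is $O(e^{2\rho_p(z)})$. So convolution with $k[u_{j,z}]$ has norm $O(2^{j(n/2-s)}|z|^{-s})$ on $L^p$. This is summable in $j$ and $z$, because $s>n/2\ge\ell$.

**The terms with $j\ge1$ and $|z|\le R$.** Here we follow [A1]. The functions $u_j=\sum_{|z|\le R}u_{j,z}$ satisfy (5.1) and are supported in a fixed ball. By (S2), the kernels $k_j=k[u_j]$ are also supported in a fixed ball. We claim that, for $t\ge0$,
$$\|k_j\|_{L^2(X\setminus B(o,t))}+2^{-j}\|\nabla k_j\|_{L^2(X\setminus B(o,t))}\lesssim2^{jn/2}(1+2^jt)^{-s}.$$
For $t\le2^{-j}$ this follows from (S1). For larger $t$, first multiply $u_j$ by a radial cutoff that vanishes for $|H|\le t/2$ and equals $1$ for $|H|\ge t$. By (S2) this does not change $k_j$ outside $B(o,t)$, and (S1) again gives the claim.

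Cauchy–Schwarz on dyadic annuli now gives
$$\int_{X\setminus B(o,t)}|k_j|\lesssim(2^jt)^{n/2-s},\qquad\int_X|\nabla k_j|\lesssim2^j.$$
Since $\sum_j\min(2^jt,(2^jt)^{n/2-s})\lesssim1$, the kernel $\sum_jk_j$ satisfies Hörmander's integral condition.

Its multiplier is a finite sum of $W$-translates of convolutions of Schwartz functions with $(1-\eta_0)m_p$. The last function is bounded, because $s>\ell/2$. So the operator is bounded on $L^2$. Split $f$ into pieces supported in unit balls with bounded overlap, and apply the Calderón–Zygmund theorem [CW] on balls of a fixed radius. This gives weak type $(1,1)$ and, by interpolation, strong type $(p,p)$ for $1<p<2$.

This proves (a), and Theorem 1. ∎

## 6. A sufficient test and a necessary test

From now on we consider only weak type, and we keep the notation of §5. Put $D_i=[2^i,2^{i+1})$ for $i\ge0$. The Gaussian case of the next lemma, with $p=1$, corresponds to Strömberg's estimate [St].

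**Lemma 10.** *Assume* (H$_p$). *Let $0\le\vartheta\in L^{p'}(\mathbb R)$, and let $\Psi\ge0$ be supported in $h\ge1$ and satisfy*
$$\sup_{i\ge0}\int_{\mathbb R^d}\sup_{h\in D_i}\Psi(H',h)\,dH'<\infty.$$
*If $|a(z)|\lesssim\int_{B(z,1)}\vartheta(h)\Psi(H)\,dH$ on $L^+$, up to an error in $\ell^1$, then $T_m$ is of weak type $(p,p)$.*

*Proof.* By (2.1), $|a(wz)|\le e^{-c|z-wz|}|a(z)|$ for $z\in L^+$. So $|a|\le(1_{L^+}|a|)*e^{-c|\cdot|}$. By criterion (c) of §5, it suffices to show that the sequence $b(z)=1_{L^+}(z)\int_{B(z,1)}\vartheta\Psi$ belongs to $\mathcal M$.

Put $\psi(z)=1_{L^+}(z)\int_{B(z,1)}\Psi$. Then $|b*u|^p\lesssim\psi*|u|^p$. This is clear if $p=1$. If $p>1$ it follows from Hölder's inequality, since $\int\vartheta^{p'}\Psi\,dH<\infty$. By homogeneity, it remains to prove that
$$
\sum_{z\in E}e^{2\rho(z)}\lesssim\|u\|_{\ell^1}\tag{6.1}
$$
for $u\ge0$ and every finite set $E\subset\{z\in L:\psi*u(z)>e^{2\rho(z)}\}$.

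Choose $C_1\ge1$ such that $|z'|\le C_1h$ for $(z',h)\in L^+$. Define the *shadow* of $z_1=(z_1',h_1)$ to be
$$\{(z',h)\in L:\ h\le h_1,\ |z'-z_1'|\le4C_1(1+h_1-h)\}.$$
The sum of $e^{2\rho}$ over this shadow is $O(e^{2\rho(z_1)})$.

Select a highest point of $E$, delete its shadow from $E$, and repeat. The selected set $E'$ satisfies $\sum_Ee^{2\rho}\lesssim\sum_{E'}e^{2\rho}$. Distinct points of $E'$ satisfy
$$|z_1'-z_2'|>4C_1(1+|h_1-h_2|).$$

Fix $y\in L$. Two distinct points of $(E'-y)\cap L^+$ with heights $h_2\le h_1$ also satisfy $|z_1'-z_2'|\le2C_1h_1$. Hence $h_2>h_1/2$. So the unit balls about the points of $(E'-y)\cap L^+$ meet only a bounded number of the layers $h\in D_i$. Their projections to $\mathbb R^d$ are disjoint. Therefore $\sum_{z\in E'}\psi(z-y)\lesssim1$, and
$$\sum_{z\in E'}e^{2\rho(z)}\le\sum_yu(y)\sum_{z\in E'}\psi(z-y)\lesssim\|u\|_{\ell^1}.$$
This proves (6.1). ∎

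**Lemma 11.** *Assume* (H$_p$). *If $T_m$ is of weak type $(p,p)$, then for every $\phi\in C_c^\infty(\mathfrak a)$ the function $h\mapsto\int g_p*\phi(H',h)\,dH'$ belongs to $L^{p'}(\mathbb R)$.*

*Proof.* By Theorem 1 and Lemma 6, $b=(g_p*\phi)|_{\mathbb Z^\ell}$ belongs to $\mathcal M$. The sums $\bar b(h)=\sum_{z'}b(z',h)$ converge absolutely, by (2.3).

Test $b$ on $u(z',h)=1_{\{|z'|\le R\}}u_0(h)$, where $u_0$ is finitely supported. As $R\to\infty$,
$$b*u(z',0)\to\sum_h\bar b(-h)u_0(h),$$
uniformly for $|z'|\le R/2$. The weight $e^{2\rho}$ equals $1$ at these points, and there are $\gtrsim R^d$ of them. Since $\|u\|_p^p\lesssim R^d\|u_0\|_p^p$, duality gives $\|\bar b\|_{\ell^{p'}}\lesssim\|b\|_{\mathcal M}$.

This bound is uniform over the translates $\phi(\cdot+y)$ with $y\in[0,1)^\ell$. Integrate over $y'$, and take the $L^{p'}$ norm in the last coordinate of $y$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

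### The weak type estimate

Let $V$ be any derivative of $U_0*\phi_1$, so that $\hat V=\psi m_p$ with $\psi\in C_c^\infty$. We claim that
$$
\Big(2^{i/p'}\int\sup_{h\in D_i}|V(H',h)|\,dH'\Big)_{i\ge0}\in\ell^{p'}.\tag{7.1}
$$

Choose $\eta\in C_c^\infty(\mathfrak a\setminus0)$ with $\sum_{j\ge0}\eta\circ\delta_{2^j}=1$ on $\operatorname{supp}\psi\setminus0$, and put $\hat V_j=(\eta\circ\delta_{2^j})\hat V$. Then
$$V_j(H',h)=2^{-j/p'}\,2^{-j\gamma d}\,v_j(2^{-j\gamma}H',2^{-j}h),\qquad\hat v_j=2^{-j/p}\eta\cdot(\hat V\circ\delta_{2^{-j}}).$$
By (1.1), the numbers $A_j=\|\hat v_j\|_{H^\sigma}$ form an $\ell^{p'}$ sequence.

Choose $\beta$ with $1/p'<\beta<\sigma-d/2$. Use the Sobolev inequality in $h$, and Cauchy–Schwarz in $H'$ with the weight $(1+|H'|)^{\sigma-\beta}$. Since the $\hat v_j$ have a common compact support, we get
$$\int\sup_h\,(1+|h|)^\beta\big(|v_j|+|\partial_hv_j|\big)\,dH'\lesssim A_j.$$
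Use the bound on $v_j$ when $i\ge j$, and the mean value theorem when $i<j$. This gives
$$
2^{i/p'}\int\sup_{h\in D_i}|V_j(H',h)-V_j(H',-h)|\,dH'\lesssim A_j\,2^{(i-j)/p'}\min\big(2^{i-j},2^{-\beta(i-j)}\big).\tag{7.2}
$$
By Young's inequality, the sum over $j$ of the right side is an $\ell^{p'}$ sequence in $i$.

Next, $\|\tau\hat V_j\|_1\lesssim2^{-j}A_j$, so $\sum_j\partial_hV_j$ converges uniformly to a function vanishing at infinity. Its difference with $\partial_hV$ has Fourier transform supported at the origin, and is therefore a polynomial. By (2.4), this polynomial tends to zero at infinity in a half-space, so it vanishes. Integrating from $-h$ to $h$ gives
$$V(H',h)=V(H',-h)+\sum_j\big(V_j(H',h)-V_j(H',-h)\big).$$
For $h\ge1$ the first term on the right is rapidly decreasing, by (2.4). Together with (7.2), this proves (7.1).

Let $V^*=\sum_{|\alpha|\le\ell}|\partial^\alpha(U_0*\phi_1)|$. For $h\in D_i$ put
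$$\vartheta(h)=\int\sup_{t\in D_i}V^*(H',t)\,dH',\qquad\Psi=V^*/\vartheta,$$
with $0/0=0$, and set both to zero for $h<1$. By (7.1), $\vartheta\in L^{p'}$. By the Sobolev inequality, $|a_0(z)|\lesssim\int_{B(z,1)}V^*$. All but finitely many of the balls with $z\in L^+$ lie in $h\ge1$. So (5.3) and Lemma 10 show that $T_m$ is of weak type $(p,p)$.

### Failure at $\sigma=d/2$

Let $p=1$ and $0<\gamma\le1$. Choose:

- $b\in C_c^\infty(\mathbb R^d)$ with $\int b=1$, and $b_0\in C_c^\infty(0,\infty)$ equal to $1$ near $1$, such that $b\otimes b_0$ is supported in $\mathfrak a^+$ (if $d=0$, take $b=1$);
- $\phi\in\mathcal S(\mathbb R)$ with $\phi(0)=1$ and $0\le\hat\phi\in C_c^\infty(1,2)$;
- $\omega\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $0$;
- pairwise disjoint sets $I_k$ of $k$ positive integers, for $k\ge1$.

For large numbers $R_k$ put
$$Z_k(H)=R_k^{-d}\,b(H'/R_k)\,b_0(h/R_k)\sum_{j\in I_k}\phi\big(2^{-j}(h-R_k)\big),\qquad g=\sum_k\sum_{w\in W}(e^{-\rho}Z_k)\circ w.$$
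For fixed $k$, each of the following successive changes to the $k$-th term of $e^\rho g$ tends to zero in $\mathcal S$ as $R_k\to\infty$:

- dropping the terms with $w\neq1$, which carry a factor $O(e^{-cR_k})$;
- dropping the factor $b_0(h/R_k)$;
- multiplying the Fourier transform of the $j$-th summand by $\omega(2^{j\gamma}\xi')$.

Let $R_k$ grow sufficiently fast. Then $g\in\mathcal S$, the function $g_1=e^\rho g$ equals $\sum Z_k$ modulo $\mathcal S$, and, modulo $\mathcal S$,
$$m_1(\xi)=\sum_k\sum_{j\in I_k}2^j\,(\omega\otimes\hat\phi)(\delta_{2^j}\xi)\,\hat b(R_k\xi')\,e^{-iR_k\tau}.$$
This distribution has compact support, so (H$_1$) holds.

Each scale in (1.1) meets a bounded number of summands. After rescaling, the $j$-th summand becomes
$$(\omega\otimes\hat\phi)(\xi)\,\hat b(\lambda\xi')\,e^{-i\lambda'\tau},\qquad\lambda=2^{-j\gamma}R_k\ \ge\ \lambda'=2^{-j}R_k\ge1.$$
Its $H^N$ norm is $O(\lambda^{N-d/2})$ for integers $N\ge0$, so its $H^{d/2}$ norm is $O(1)$. Thus (1.1) holds with $\sigma=d/2$.

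Take an even $\zeta\in C_c^\infty(\mathbb R)$ with $\hat\zeta\ge1$ on $[0,1]$. Then $(\phi(2^{-j}\cdot)*\zeta)(0)\ge1$ for every $j\ge1$. Hence
$$\Big|\int g_1*(b\otimes\zeta)(H',R_k)\,dH'\Big|\ge k-O(1).$$
By Lemma 11, $T_m$ is not of weak type $(1,1)$. This completes the proof of Theorem 2. ∎

### Proof of Corollary 3

Assume (MV$_\kappa$), and put $m^t(\xi)=m(\xi+i(1-t)\rho)$ for $0<t\le1$. We have
$$Q(\xi+i(1-t)\rho)=|\xi|^2+(2t-t^2)|\rho|^2+2i(1-t)|\rho|\tau,$$
so $\|m^t\|_\infty\lesssim t^{-\kappa}$. By Cauchy's theorem, the inverse Fourier transform of $m^t$ is $e^{-t\rho}g_1$. Test it on a bump function centred at $H$, with $t=1/(1+|H|)$. This shows that $g_1$ is tempered. By (2.3), $m^t\to m_1$ in $\mathcal S'$ as $t\to0$.

For $t\le1/2$ we have $|Q|\gtrsim|\xi|^2+|\tau|$. Passing to the limit, we obtain, for $|I'|+i_\ell\le J$,
$$
|D^{(I',i_\ell)}m_1(\xi)|\lesssim
\begin{cases}
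(|\xi'|^2+|\tau|)^{-\kappa-i_\ell-|I'|/2},&0<|\xi|\le1,\\
|\xi|^{-|I'|-i_\ell},&|\xi|\ge1.
\end{cases}
$$
So (H$_1$) holds with $s=J$. If $\kappa=1$, then (1.1) holds with $p=1$, $\gamma=1/2$ and $\sigma=J$, and Theorem 2 applies.

The $W$-invariant functions satisfying (MV$_1$) form a Banach space, normed by the least constant $A$, and this space embeds continuously in $L^\infty(\mathfrak a)$. The closed graph theorem now gives the bound $CA$. ∎

## 8. Proof of Theorem 4

Put $\varrho=|\rho_p|$. For $\phi\in C_c^\infty(\mathfrak a)$ let $\zeta(h)=\int\phi(H',h)\,dH'$. Restricting Fourier transforms to the last axis gives
$$\int g_p*(e^{\rho_p}\phi)(H',h)\,dH'=e^{\varrho h}(\check F*\zeta)(h).$$
Every $\zeta\in C_c^\infty(\mathbb R)$ arises in this way. So (1.2) is necessary, by Lemma 11.

Conversely, assume (1.2). Let $\zeta_0$ correspond to $\phi_0$, and put $q=\check F*\zeta_0$ and $v=g*\phi_0$. Then $q$ is even, $\hat v(\xi)=\hat q(|\xi|)$, and $a=(e^{\rho_p}v)|_L$. By (1.2),
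$$\Theta(t)=e^{\varrho t}\sum_{j\le2\ell+1}|q^{(j)}(t)|\in L^{p'}(\mathbb R).$$

Let $z=(z',h)\in L^+$ with $r=|z|\ge4$. Multiply $q$ by an even cutoff that vanishes for $|t|\le r-3$ and equals $1$ for $|t|\ge r-2$. Call the product $q_r$, and define $v_r$ by $\hat v_r(\xi)=\hat q_r(|\xi|)$. By the Euclidean Paley–Wiener theorem, $v_r(z)=v(z)$.

The function $v_r$ is radial, and there are $\gtrsim r^d$ disjoint unit balls centred on the sphere of radius $r$. The Sobolev inequality on these balls, followed by Plancherel's theorem, gives
$$|v(z)|\lesssim r^{-d/2}\|v_r\|_{H^\ell(\mathbb R^\ell)}\lesssim r^{-d/2}\|q_r\|_{H^{2\ell}(\mathbb R)}\lesssim r^{-d/2}\int_{r-3}^\infty e^{-\varrho t}\Theta(t)\,dt.$$

Put $\vartheta=\Theta*e^{-\varrho|\cdot|/2}$, which belongs to $L^{p'}$. On $L^+$ we have $r\asymp h$ and $r-h\ge c|z'|^2/h$. Hence
$$|a(z)|\lesssim\vartheta(h)\,r^{-d/2}e^{-\varrho(r-h)/2}\lesssim\vartheta(h)\,h^{-d/2}e^{-c|z'|^2/h}.$$
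For large $z\in L^+$, the right side changes by at most a bounded factor on $B(z,1)$. The function $\Psi=1_{\{h\ge1\}}h^{-d/2}e^{-c|H'|^2/h}$ satisfies the hypothesis of Lemma 10. So $T_m$ is of weak type $(p,p)$. ∎
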